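\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm,algpseudocode}
\algrenewcommand{\algorithmicrequire}{\textbf{Input:}}
\algrenewcommand{\algorithmicensure}{\textbf{Output:}}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\LP}{\mathrm{OPT}_{\mathrm{LP}}}
\newcommand{\odd}{\operatorname{odd}}
\title{Trading Length against Penalties in Prize-Collecting TSP}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In the prize-collecting traveling salesperson problem, a tour pays for its length and for the vertices it skips. Li proved an LP-relative ratio of $1.55576$, and Alimi lowered it to just below $3/2$. Both results multiply the length term $L$ and the penalty term $P$ of the LP by the same factor. We show that a small increase in the first factor allows a much larger decrease in the second. For $3/2\le\beta\le2$, a deterministic algorithm achieves the factor $\beta$ on $L$ together with the factor
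\[
 \kappa(\beta)=\frac{\beta^2}{\bigl(\sqrt{3-\beta}+\sqrt{(\beta-1)(2\beta-3)}\bigr)^2}
\]
on $P$, rounded up to any rational number. For example, Li's bound $1.55576(L+P)$ improves to $1.55576L+1.151P$. If penalties make up a fraction $\tau$ of the LP optimum, we obtain the ratio $(3-\tau^2)/2$, which is below $3/2$ by a constant whenever $\tau$ is a positive constant. The algorithm uses Alimi's tree and parity correction, with vertex budgets designed for a parity correction that takes more than half of the LP solution.
\end{abstract}

\section{Introduction}
\subsection{Model and LP relaxation}

An instance of the prize-collecting traveling salesperson problem (PCTSP) consists of a complete graph $G=(V,E)$, metric edge lengths $c\ge0$, a root $r\in V$, and penalties $\pi_v\ge0$ with $\pi_r=0$. All numbers are rational. We seek a tour through $r$ that minimizes its length plus the penalties of the vertices outside it. Tours on one or two vertices are allowed.

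Let $\delta(S)$ be the set of edges with exactly one end in $S\subseteq V$. For a vector $a$ and a set $X$ of its indices, put $a(X):=\sum_{i\in X}a_i$. We use the relaxation
\begin{equation}\label{eq:lp}
\begin{aligned}
 \min\quad &c^\top x+\sum_{v\in V}\pi_v(1-y_v)\\
 \text{subject to}\quad &x(\delta(S))\ge2y_v &&\forall S\subseteq V\setminus\{r\},\ v\in S,\\
 &x\ge0,\quad 0\le y\le1,\quad y_r=1.
\end{aligned}
\end{equation}
It can be solved in polynomial time by separating over minimum cuts~\cite{GLS}. We denote its value by $\LP$. The relaxation in~\cite{BKN,Li} has degree constraints in addition, so our bounds also hold relative to it.

The \emph{length term}, \emph{penalty term}, and \emph{penalty share} of a feasible solution $(x,y)$ are
\[
 L:=c^\top x,\qquad P:=\sum_{v\in V}\pi_v(1-y_v),\qquad \tau:=\frac{P}{L+P},
\]
with $\tau:=0$ if $L+P=0$. A tour gives a feasible solution in which $L$ is its length and $P$ is the penalty it pays. We write $\ALG$ for the objective value of the tour that an algorithm returns. The algorithm is a \emph{$(\beta,\kappa)$-approximation} if $\ALG\le\beta L+\kappa P$ for every feasible solution of~\eqref{eq:lp}.

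\subsection{Related work}

Bienstock, Goemans, Simchi-Levi, and Williamson~\cite{BGSW} obtained the ratio $5/2$ for PCTSP by threshold rounding. The primal-dual algorithm of Goemans and Williamson~\cite{GW} has ratio $2$. With rescaled penalties it is a $(2,1)$-approximation, a property known as being Lagrangian multiplier preserving. This property was used by Archer, Bateni, Hajiaghayi, and Karloff~\cite{ABHK} and by Goemans~\cite{Goemans} to get below $2$. Decomposing LP solutions into trees then led to the ratios $1.774$ of Blauth and N\"agele~\cite{BN}, $1.599$ of Blauth, Klein, and N\"agele~\cite{BKN}, and $1.55576$ of Li~\cite{Li}.

The closest work is that of Alimi~\cite{Alimi}, who gave a $(3/2,3/2)$-approximation. He also showed that a ratio of $3/2-\varepsilon$ for metric TSP, relative to the subtour relaxation, yields the LP-relative ratio $3/2-\varepsilon^3/16$ for PCTSP. One may take $\varepsilon=10^{-36}$ by the work of Karlin, Klein, and Oveis Gharan~\cite{KKO}.

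Returning the better of the tours of~\cite{GW} and~\cite{Alimi} gives a $(\beta,3-\beta)$-approximation for every $\beta\in[3/2,2]$. Apart from the tiny saving just mentioned, we know of no earlier guarantee below this line segment. The segment does not give a ratio below $3/2$ for any penalty share $\tau\le1/2$.

\subsection{Our results}

Our main result replaces the segment by a curve that lies strictly below it between its endpoints. Define
\begin{equation}\label{eq:kappa}
 \kappa(\beta):=\frac{\beta^2}{\bigl(\sqrt{3-\beta}+\sqrt{(\beta-1)(2\beta-3)}\bigr)^2}
 \qquad\forall\beta\in[3/2,2].
\end{equation}

\begin{theorem}\label{thm:main}
For all rational $\beta\in[3/2,2]$ and $\kappa\ge\kappa(\beta)$, there is a deterministic polynomial-time algorithm for PCTSP whose tour satisfies
\[
 \ALG\le\beta L+\kappa P
\]
for every feasible solution of~\eqref{eq:lp}.
\end{theorem}

Table~\ref{tab:curve} lists some values. The curve leaves the point $(3/2,3/2)$ vertically: $\kappa(3/2+s)=3/2-\sqrt{6s}+O(s)$ as $s\downarrow0$.

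\begin{table}[htbp]
\centering
\caption{Penalty factors for given length factors, rounded up.}\label{tab:curve}
\smallskip
\begin{tabular}{@{}lccccccc@{}}
\toprule
Length factor $\beta$ & 1.5 & 1.51 & 1.55576 & 1.6 & 1.75 & 1.9 & 2\\
\midrule
$3-\beta$, from \cite{Alimi,GW} & 1.5 & 1.49 & 1.445 & 1.4 & 1.25 & 1.1 & 1\\
$\kappa(\beta)$, Theorem~\ref{thm:main} & 1.5 & 1.306 & 1.151 & 1.095 & 1.023 & 1.003 & 1\\
\bottomrule
\end{tabular}
\end{table}

Choosing $\beta$ according to the instance improves the ordinary approximation ratio. Theorem~\ref{thm:simple} gives the ratio $(3-\tau^2)/2$, where $\tau$ is the penalty share of the computed LP optimum. Equivalently,
\[
 \ALG\le\frac{3+\tau}{2}\,L+P.
\]
For $0<\tau<1$, this is smaller than both $\frac32(L+P)$ and $2L+P$. The exact curve gives more. For instance, the ratio is at most $1.49$ if $\tau\ge1/10$ (take $\beta=1.51$), and at most $1.35$ if $\tau\ge1/2$ (take $\beta=1.6$). In these two examples, $\tau$ may also be the penalty share of an optimal tour, with the ratio measured against that tour.

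For the worst case over all penalty shares our gain is small. Theorem~\ref{thm:worst} raises the saving $\varepsilon^3/16$ of~\cite{Alimi} to $4\varepsilon^3/27$. We do not obtain a $(3/2,1)$-approximation, which would dominate the whole curve; see Remark~\ref{rem:limit}.

\subsection{Why the analysis improves}

\paragraph{Parity correction.}
For a multigraph $H$, let $c(H)$ be its length, $\odd(H)$ its set of odd-degree vertices, and $d_H(S)$ the number of its edges in $\delta(S)$. For an even set $Q\subseteq V$, a \emph{fractional $Q$-join} is a vector $z\in\mathbb R^E_{\ge0}$ with $z(\delta(S))\ge1$ whenever $|S\cap Q|$ is odd.

Alimi grows a tree $B$ from vertex budgets and compares its parity correction with a fractional $\odd(B)$-join $x/2+u$. The vector $x/2$ is only guaranteed to put $y_v$ on a cut separating $v$ from the root. The vector $u$, made of copies of tree edges, supplies the rest. Its length is charged to the budgets of the tree vertices, at a rate proportional to $1-y_v$. Vertices outside the tree may be picked up during parity correction.

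\paragraph{The bottleneck.}
The budget of $v$ must be large enough to justify leaving $v$ out of the tree, and small enough to pay for $u$ if $v$ is in the tree. When these two requirements are balanced, the bound charges $v$ a multiple $(4-y_v)/(4-2y_v)$ of its fractional penalty $\pi_v(1-y_v)$. This multiple is close to $3/2$ only if $y_v$ is close to $1$. Thus the worst vertices are those for which $x/2$ only just fails to correct parity.

\paragraph{Our mechanism.}
We replace $x/2$ by $\lambda x$ with $\lambda\ge1/2$. The tree is still compared with $(x,y)$, but parity correction now sees the larger values $w_v=\min\{1,2\lambda y_v\}$. The charge for $u$ vanishes when $y_v\ge1/(2\lambda)$, and it is much smaller for nearby values. A vertex with $y_v$ close to $1$ can therefore afford a large budget, while a vertex with small $y_v$ needs only a small one. We choose each budget so that the vertex contributes the same amount whether or not it enters the tree.

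The two structural estimates, Lemmas~\ref{lem:join} and~\ref{lem:tree}, are due to Alimi. He also uses two budget rates depending on $y_v$ to get below $3/2$. Varying the coefficient of $x$ in a fractional join, in the range below $1/2$, is central to~\cite{BKN,Li}. Our contribution is the use of the two vectors $y$ and $w$, the matching budgets, and the resulting guarantees.

\paragraph{Overview.}
Section~\ref{sec:alg} states the algorithm. Section~\ref{sec:parity} bounds the tree together with a fractional parity correction. Section~\ref{sec:ratio} reduces the guarantee to an inequality in one variable, gives an elementary solution, and then derives~\eqref{eq:kappa}. Section~\ref{sec:conclusion} lists open questions.

\section{The algorithm}\label{sec:alg}

\subsection{Growing and pruning a tree}\label{sec:growth}

Given budgets $b_v\ge0$ with $b_r=0$, we run the growth process of Goemans and Williamson~\cite{GW} with an active root, as in~\cite{ABHK,Alimi}. It maintains a forest $F$ on $V$, initially without edges, and a number $\alpha_C$ for each $C\subseteq V$, initially zero. The component of $F$ containing $r$ is always \emph{active}. Another component $C$ is active while $\sum_{D\subseteq C}\alpha_D<b(C)$, and \emph{inactive} otherwise.

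The numbers $\alpha_C$ of all active components increase at unit rate. When an edge $e$ between two components satisfies $\sum_{C:e\in\delta(C)}\alpha_C=c_e$, it is added to $F$ and the two components merge. Simultaneous events are handled one at a time. After $O(|V|)$ events, $F$ is a spanning tree and the process stops.

Let $\mathcal C$ be the laminar family of all sets that avoid $r$ and are components at some point. Each of them induces a subtree of $F$. By construction,
\begin{equation}\label{eq:packing}
 \sum_{C\in\mathcal C:\,e\in\delta(C)}\alpha_C\le c_e\quad\forall e\in E,
 \qquad
 \sum_{C\in\mathcal C:\,C\subseteq X}\alpha_C\le b(X)\quad\forall X\subseteq V.
\end{equation}
The process maintains the second inequality for $X\in\mathcal C$. For general $X$, sum it over the maximal members of $\mathcal C$ inside $X$. Call $C\in\mathcal C$ \emph{exhausted} if it holds with equality for $X=C$.

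To prune, start with $B=F$. While some exhausted set $C$ has $d_B(C)=1$, delete the vertices of $C$ from $B$. Each deletion leaves a tree containing $r$. From now on, $B$ is the final tree, $K$ is its vertex set, and $\overline K:=V\setminus K$.

\subsection{Parity correction with pickups}

We use the following result as a black box.

\begin{lemma}[{Alimi \cite[Lemma~2.2]{Alimi}}]\label{lem:join}
Given a nonempty set $K\subseteq V$ and an even set $Q\subseteq K$, one can compute in deterministic polynomial time a multigraph $M$ with the following properties. We have $\odd(M)=Q$, and every component of $M$ that has an edge meets $K$. Moreover, let $W$ consist of $K$ and the ends of the edges of $M$. Then
\begin{equation}\label{eq:join}
 c(M)+\pi(V\setminus W)\le c^\top z+\sum_{v\notin K}\pi_v\Bigl(1-\frac{w_v}{4}\Bigr)
\end{equation}
for every $w\in[0,1]^V$ and every fractional $Q$-join $z$ such that $z(\delta(S))\ge w_v$ for all $v\in S\subseteq V\setminus K$.
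\end{lemma}

For $Q=\odd(B)$, the multiset union $B\uplus M$ is connected on $W$ and has even degrees. Shortcutting an Euler tour gives a tour on $W$ with
\begin{equation}\label{eq:alg}
 \ALG\le c(B)+c(M)+\pi(V\setminus W).
\end{equation}
Algorithm~\ref{alg:main} combines these steps and specifies the budgets. It is deterministic and runs in polynomial time.

\begin{algorithm}[H]
\caption{Rounding with parity coefficient $\lambda$}\label{alg:main}
\begin{algorithmic}[1]
\Require An instance, a rational feasible solution $(x,y)$ of~\eqref{eq:lp}, and a rational $\lambda\in[1/2,1]$.
\Ensure A tour through $r$.
\State For each $v\in V$, set $w_v\gets\min\{1,2\lambda y_v\}$ and $b_v\gets\pi_v\,\dfrac{4-w_v}{8(2-w_v)}$.
\State Grow and prune with budgets $b$ to obtain the tree $B$ on $K$.
\State Compute $M$ by Lemma~\ref{lem:join} for $K$ and $Q=\odd(B)$.
\State \Return the tour obtained by shortcutting an Euler tour of $B\uplus M$.
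\end{algorithmic}
\end{algorithm}

\section{A joint bound on the tree and its parity correction}\label{sec:parity}

This section holds for arbitrary budgets. Put $\Lambda:=\sum_{C\in\mathcal C}\alpha_C$. The set $\overline K$ is a union of exhausted sets, and by laminarity a disjoint union of such sets. Together with~\eqref{eq:packing}, this gives
\begin{equation}\label{eq:outside}
 \sum_{C\in\mathcal C:\,C\subseteq\overline K}\alpha_C=b(\overline K).
\end{equation}

\subsection{Bounding the length of the copied edges}

The next lemma and its argument are from~\cite[Section~2.4 and Lemma~5.1]{Alimi}. We include the proof because we need the lemma for sets $U$ other than those used there.

\begin{lemma}\label{lem:tree}
For every $U$ with $r\in U\subseteq K$, there is a set $I\subseteq E(B)$ such that all vertices of $K\setminus U$ have even degree in $B\uplus I$, and
\[
 c(B)+c(I)+2b(\overline K)\le2\Lambda+2b(K\setminus U).
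\]
\end{lemma}

\begin{proof}
Let $F_U$ consist of the edges of $F$ that merged two components at least one of which avoids $U$. At any stage of the growth, contract the current components into nodes. The edges of $F_U$ between different nodes form a forest. We claim that each tree of this forest has exactly one node that meets $U$.

The claim holds at the last stage, so we undo the merges one at a time. Suppose that a node splits into $C_1$ and $C_2$. If their merging edge is in $F_U$, the tree stays connected and its number of nodes meeting $U$ is unchanged. Otherwise both $C_1$ and $C_2$ meet $U$, and the tree splits into two trees with one such node each. This proves the claim.

In particular, each tree of $(V,F_U)$ contains exactly one vertex of $U$. For each $v\in\odd(B)\setminus U$, take the path in $F_U$ from $v$ to $U$. It lies in $B$, since both its ends do and $B$ is a subtree of $F$. Let $I$ be the symmetric difference of these paths. Then $I$ has the required parities.

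Every edge $e\in F$ satisfies $c_e=\sum_{C:e\in\delta(C)}\alpha_C$, where the sum includes the components containing $r$. Hence $c(B)+c(I)$ is the integral over time of $\sum_{C\text{ active}}(d_B(C)+d_I(C))$. Fix a time between two events. Among the components that meet $K$ and avoid $r$, let $\mathcal A$ be the active ones and $\mathcal D$ the inactive ones. After contraction, $B$ is a tree on $|\mathcal A|+|\mathcal D|+1$ nodes, so
\begin{equation}\label{eq:degB}
 \sum_{C\text{ active}}d_B(C)=2|\mathcal A|+\sum_{D\in\mathcal D}\bigl(2-d_B(D)\bigr).
\end{equation}
Let $\mathcal A'\subseteq\mathcal A$ and $\mathcal D'\subseteq\mathcal D$ consist of the members $C$ with $C\cap U=\varnothing$ and $d_I(C)\ge1$. Since $I\subseteq F_U$, the claim shows that at most $|\mathcal A'|+|\mathcal D'|$ edges of $I$ join different components. Therefore
\begin{equation}\label{eq:degI}
 \sum_{C\text{ active}}d_I(C)\le2|\mathcal A'|+\sum_{D\in\mathcal D'}\bigl(2-d_I(D)\bigr).
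\end{equation}

Each $D\in\mathcal D$ is exhausted, so pruning ensures $d_B(D)\ge2$. A term of the last sum in~\eqref{eq:degI} is positive only if $d_I(D)=1$. In that case $d_B(D)$ is odd, because all vertices of $D$ have even degree in $B\uplus I$. Thus $d_B(D)\ge3$, and the term is offset in~\eqref{eq:degB}. The integrand is consequently at most $2|\mathcal A|+2|\mathcal A'|$.

By~\eqref{eq:outside}, the integral of $|\mathcal A|$ is $\Lambda-b(\overline K)$. The members of $\mathcal A'$ lie in $V\setminus U$ but not in $\overline K$. By~\eqref{eq:packing} and~\eqref{eq:outside}, the integral of $|\mathcal A'|$ is at most $b(V\setminus U)-b(\overline K)=b(K\setminus U)$.
\end{proof}

\subsection{A fractional join}

We now bound $\Lambda$ using the level sets of $y$, and choose the copied edges using the level sets of $w$.

\begin{lemma}\label{lem:vector}
Let $(x,y)$ be feasible for~\eqref{eq:lp}, let $\lambda\ge1/2$, and put $w_v=\min\{1,2\lambda y_v\}$. There is a fractional $\odd(B)$-join $z$ such that $z(\delta(S))\ge w_v$ for all $v\in S\subseteq V\setminus\{r\}$, and
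\begin{equation}\label{eq:vector}
 c(B)+c^\top z\le(1+\lambda)L+\sum_{v\in K}2b_v(2-y_v-w_v)-\sum_{v\in\overline K}2b_vy_v.
\end{equation}
\end{lemma}

\begin{proof}
For $t\in(0,1]$, the set $U_t:=\{v\in K:w_v\ge t\}$ contains $r$, since $w_r=1$. Let $I_t$ be the set given by Lemma~\ref{lem:tree} for $U_t$, and let $\chi^{I_t}$ be its incidence vector. Define
\[
 z:=\lambda x+u,\qquad u:=\int_0^1\chi^{I_t}\,dt.
\]
The integrand is a step function.

Fix a nonempty $S\subseteq V\setminus\{r\}$ and put $h:=\max_{v\in S}w_v$. The cut constraints give $\lambda x(\delta(S))\ge h$. Suppose in addition that $|S\cap\odd(B)|$ is odd, so that $d_B(S)$ is odd. For $t>h$, the set $S$ avoids $U_t$. Then $d_B(S)+d_{I_t}(S)$ is even, and hence $d_{I_t}(S)\ge1$. Thus $u(\delta(S))\ge1-h$ and $z(\delta(S))\ge1$. Every cut has a side avoiding $r$, so all the asserted cut inequalities hold.

Integrating the bound of Lemma~\ref{lem:tree} over $t$ yields
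\begin{equation}\label{eq:integrated}
 c(B)+c^\top u\le2\Lambda-2b(\overline K)+\sum_{v\in K}2b_v(1-w_v).
\end{equation}
To bound $\Lambda$, write $y_C:=\max_{v\in C}y_v$. The first inequality in~\eqref{eq:packing} gives
\[
 L\ge\sum_{C\in\mathcal C}\alpha_C\,x(\delta(C))\ge2\sum_{C\in\mathcal C}\alpha_Cy_C.
\]
The second, applied to $X=\{v:y_v<t\}$, gives
\[
 \sum_{C\in\mathcal C}\alpha_C(1-y_C)
 =\int_0^1\sum_{C\in\mathcal C:\,y_C<t}\alpha_C\,dt
 \le\sum_{v\in V}b_v(1-y_v).
\]
Hence $2\Lambda\le L+\sum_{v\in V}2b_v(1-y_v)$. Substituting this into~\eqref{eq:integrated} and adding $\lambda L$ proves~\eqref{eq:vector}.
\end{proof}

\section{The approximation guarantee}\label{sec:ratio}

\subsection{Reducing the guarantee to one variable}

For $y\in[0,1]$, define
\begin{equation}\label{eq:m}
 m_\lambda(y):=\Bigl(1-\frac w4\Bigr)\Bigl(1-\frac{y}{2-w}\Bigr),
 \qquad\text{where }w=\min\{1,2\lambda y\}.
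\end{equation}

\begin{lemma}\label{lem:round}
Algorithm~\ref{alg:main} satisfies $\ALG\le(1+\lambda)L+\sum_{v\in V}\pi_v\,m_\lambda(y_v)$.
\end{lemma}

\begin{proof}
The vectors $z$ and $w$ of Lemma~\ref{lem:vector} satisfy the hypotheses of Lemma~\ref{lem:join}. Combining \eqref{eq:join}, \eqref{eq:alg}, and~\eqref{eq:vector}, we get
\[
 \ALG\le(1+\lambda)L+\sum_{v\in K}2b_v(2-w_v-y_v)
 +\sum_{v\in\overline K}\Bigl[\pi_v\Bigl(1-\frac{w_v}4\Bigr)-2b_vy_v\Bigr].
\]
The budgets satisfy $2b_v(2-w_v)=\pi_v(1-w_v/4)$. So in either sum, the term of $v$ equals $2b_v(2-w_v-y_v)=\pi_vm_\lambda(y_v)$.
\end{proof}

\begin{lemma}\label{lem:scalar}
Let $\beta\in[3/2,2]$ and $\kappa$ be rational, and put $\sigma:=2\beta-3$. Suppose that
\begin{equation}\label{eq:scalar}
 (3+\xi)\bigl(\sigma+(\sigma+2)\xi\bigr)\le4\kappa(1+\xi)(\sigma+\xi)
 \qquad\forall\xi\in(0,1].
\end{equation}
Then Algorithm~\ref{alg:main} with $\lambda=\beta-1$ satisfies $\ALG\le\beta L+\kappa P$, where $L$ and $P$ belong to its input $(x,y)$. Consequently, PCTSP has a deterministic polynomial-time $(\beta,\kappa)$-approximation.
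\end{lemma}

\begin{proof}
By Lemma~\ref{lem:round}, the first assertion follows from $m_\lambda(y)\le\kappa(1-y)$ for all $y\in[0,1]$. Setting $\xi=1$ in~\eqref{eq:scalar} shows that $\kappa\ge1$. If $2\lambda y\ge1$, then $m_\lambda(y)=\frac34(1-y)$, which suffices. Otherwise put $\xi:=1-2\lambda y\in(0,1]$. Since $2\lambda=1+\sigma$,
\[
 2\lambda(1-y)=\sigma+\xi,\qquad 2\lambda(1+\xi-y)=\sigma+(\sigma+2)\xi.
\]
Substituting $w=1-\xi$ into~\eqref{eq:m} gives
\begin{equation}\label{eq:ratio}
 \frac{4m_\lambda(y)}{1-y}
 =R(\xi):=\frac{(3+\xi)\bigl(\sigma+(\sigma+2)\xi\bigr)}{(1+\xi)(\sigma+\xi)},
\end{equation}
and $R(\xi)\le4\kappa$ by~\eqref{eq:scalar}.

For the second assertion, run Algorithm~\ref{alg:main} on a solution minimizing $\beta L+\kappa P$. This is an optimal solution of~\eqref{eq:lp} for the penalties $(\kappa/\beta)\pi$.
\end{proof}

\subsection{An elementary guarantee in terms of the penalty share}

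For $t\in[0,1]$, put
\[
 \beta_t:=\frac{3+t^2}{2},\qquad \kappa_t:=1+\frac{(1-t)^2}{2}.
\]
For this pair, $\sigma=t^2$, and expanding both sides verifies the identity
\begin{equation}\label{eq:square}
\begin{split}
 &4\kappa_t(1+\xi)(t^2+\xi)-(3+\xi)\bigl(t^2+(t^2+2)\xi\bigr)\\
 &\qquad=\bigl((2-t)\xi-t\bigr)^2+2t^2(1-t)^2(1+\xi).
\end{split}
\end{equation}
Thus $(\beta_t,\kappa_t)$ satisfies~\eqref{eq:scalar}. Since $\beta_t+\kappa_t=3-t(1-t)$, these pairs already lie strictly below the segment $\kappa=3-\beta$ for $0<t<1$.

\begin{theorem}\label{thm:simple}
Given a rational optimal solution of~\eqref{eq:lp} with penalty share $\tau$, Algorithm~\ref{alg:main} with $\lambda=(1+\tau^2)/2$ returns a tour with
\[
 \ALG\le\frac{3-\tau^2}{2}\,\LP.
\]
Moreover, for every integer $N\ge1$, one can compute in time polynomial in $N$ and the input size a single tour with
\[
 \ALG\le\Bigl(\frac{3-\tau^2}{2}+\frac1{8N^2}\Bigr)(L+P)
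\]
for every feasible solution of~\eqref{eq:lp}, where $\tau$ is the penalty share of that solution.
\end{theorem}

\begin{proof}
For all $t,\tau\in[0,1]$,
\[
 \beta_t(1-\tau)+\kappa_t\tau=\frac{3-\tau^2}{2}+\frac{(t-\tau)^2}{2}.
\]
The first assertion follows from Lemma~\ref{lem:scalar} with $t=\tau$. For the second, run the $(\beta_t,\kappa_t)$-approximation for each $t\in\{0,1/N,\dots,1\}$ and return the best tour. Every $\tau\in[0,1]$ is within $1/(2N)$ of one of these values.
\end{proof}

\subsection{An improved guarantee via exact optimization}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\beta=2$, use~\eqref{eq:square} with $t=1$ and Lemma~\ref{lem:scalar}. Now let $\beta<2$, so that $0\le\sigma<1$. By Lemma~\ref{lem:scalar}, it suffices to prove $R(\xi)\le4\kappa(\beta)$ for $\xi\in(0,1]$.

Put $q:=\sqrt{\sigma(1+\sigma)(3-\sigma)}$. The partial fraction decomposition of~\eqref{eq:ratio} is
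\[
 R(\xi)=\sigma+2+\frac1{1-\sigma}\Bigl(\frac4{1+\xi}-\frac{q^2}{\sigma+\xi}\Bigr).
\]
Since $1+\xi=(\sigma+\xi)+(1-\sigma)$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
 \frac{4}{1+\xi}\le\frac{q^2}{\sigma+\xi}+\frac{(2-q)^2}{1-\sigma}.
\end{equation}
Hence $R(\xi)\le\sigma+2+(2-q)^2/(1-\sigma)^2$.

To express this bound in terms of $\beta$, let $f:=\sqrt{3-\beta}$ and $g:=\sqrt{(\beta-1)(2\beta-3)}$. Then $q=2fg$ and $1-\sigma=2(2-\beta)$. Expansion shows that
\begin{gather*}
 (2\beta-1)(2-\beta)^2+1+f^2g^2=2\beta^2-6\beta+6=f^2+g^2,\\
 f^2-g^2=2\beta(2-\beta).
\end{gather*}
Therefore
\[
 R(\xi)\le2\beta-1+\frac{(1-fg)^2}{(2-\beta)^2}
 =\frac{(f-g)^2}{(2-\beta)^2}
 =\frac{4\beta^2}{(f+g)^2}=4\kappa(\beta).\qedhere
\]
\end{proof}

\begin{remark}[The limit of the analysis]\label{rem:limit}
For $0<\sigma<1$ we have $2\sigma<q<1+\sigma$. Equality holds in~\eqref{eq:cs} at $\xi=(q-2\sigma)/(2-q)\in(0,1)$. Thus $\kappa(\beta)$ is the least $\kappa$ with $m_{\beta-1}(y)\le\kappa(1-y)$ for all $y$.

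Small values of $y$ are what prevent $\kappa=1$. As $y\downarrow0$, we have $m_\lambda(y)=1-\frac{1+\lambda}{2}y+O(y^2)$. So no average of the bounds of Lemma~\ref{lem:round} gives $\kappa=1$ with a length factor below $2$. Without small positive values, this is possible. For $\beta=7/4$ and $\kappa=1$, inequality~\eqref{eq:scalar} reads $(1-\xi)(1-3\xi)\ge0$. Hence Algorithm~\ref{alg:main} with $\lambda=3/4$ gives $\ALG\le\frac74L+P$ whenever all $y_v$ lie in $\{0\}\cup[4/9,1]$, in particular when $y$ is half-integral.
\end{remark}

\subsection{The worst case over all penalty shares}

Following~\cite[Section~2.6]{Alimi}, we combine the case $\lambda=1/2$ with threshold rounding. Lemma~\ref{lem:round} has slack for every $y_v<1$, which lets us use a random threshold as in~\cite{Goemans}.

\begin{theorem}\label{thm:worst}
Let $0<\varepsilon\le1/2$. Suppose that metric TSP has a polynomial-time $(3/2-\varepsilon)$-approximation relative to the subtour relaxation. Then PCTSP has a polynomial-time algorithm with $\ALG\le(3/2-4\varepsilon^3/27)\,\LP$.
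\end{theorem}

\begin{proof}
Let $(x,y)$ be optimal for~\eqref{eq:lp}. For $\theta\in[0,1)$, the subtour relaxation on $\{v:y_v\ge1-\theta\}$ has value at most $L/(1-\theta)$~\cite{BGSW}. The assumed algorithm thus gives a tour on this set of length at most $(3/2-\varepsilon)L/(1-\theta)$. If the set has at most two vertices, its unique tour satisfies the same bound. There are at most $|V|$ such sets. We return the best of their tours and the tour of Algorithm~\ref{alg:main} with $\lambda=1/2$.

For the analysis, put $a:=2\varepsilon/3$. With probability $1-a^2$, select the tour of Algorithm~\ref{alg:main}. Distribute the remaining probability over the threshold tours, with density $2\theta$ on $[0,a]$. In the resulting average of the upper bounds, the coefficient of $L$ is
\[
 \frac32-\int_0^a\frac{3\theta(a-\theta)}{1-\theta}\,d\theta\le\frac32-\frac{a^3}{2}.
\]
Fix $v$ and let $\eta:=1-y_v$. By~\eqref{eq:m}, $m_{1/2}(y_v)=\eta\bigl(\frac32-\frac{\eta}{1+\eta}\bigr)$. A threshold tour skips $v$ exactly when $\theta<\eta$. If $\eta=0$, the coefficient of $\pi_v$ is zero. Otherwise the coefficient of $\pi_v\eta$ is
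\[
 (1-a^2)\Bigl(\frac32-\frac\eta{1+\eta}\Bigr)+\frac{\min\{\eta,a\}^2}{\eta}.
\]
For $\eta\le a$, this equals
\[
 \frac32-\frac{3a^2}{2}+\frac{\eta^2+a^2\eta}{1+\eta}\le\frac32-\frac{a^2}{2},
\]
and for $\eta\ge a$ it decreases in $\eta$. Since $a<1$, the average is at most $(3/2-a^3/2)(L+P)$, and $a^3/2=4\varepsilon^3/27$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The guarantees $(3/2,3/2)$ and $(2,1)$ for PCTSP are joined by the curve~\eqref{eq:kappa}, which lies well below the segment between them. As a result, a ratio close to $3/2$ is needed only for instances whose optimum consists almost entirely of length. The main open question is whether a $(3/2,1)$-approximation exists. We also leave open two weaker statements: a $(\beta,1)$-approximation for some constant $\beta<2$, and a penalty factor substantially below $3/2$ with length factor exactly $3/2$.

\begin{thebibliography}{99}

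\bibitem{Alimi}
M.~Alimi. Prize-collecting TSP below $3/2$. arXiv:2612.37730, 2026.

\bibitem{ABHK}
A.~Archer, M.~Bateni, M.~Hajiaghayi, and H.~Karloff. Improved approximation algorithms for prize-collecting Steiner tree and TSP. \emph{SIAM Journal on Computing} 40(2):309--332, 2011.

\bibitem{BGSW}
D.~Bienstock, M.~X. Goemans, D.~Simchi-Levi, and D.~Williamson. A note on the prize collecting traveling salesman problem. \emph{Mathematical Programming} 59:413--420, 1993.

\bibitem{BKN}
J.~Blauth, N.~Klein, and M.~N\"agele. A better-than-1.6-approximation for prize-collecting TSP. arXiv:2308.06254.

\bibitem{BN}
J.~Blauth and M.~N\"agele. An improved approximation guarantee for prize-collecting TSP. In \emph{Proceedings of STOC}, 2023. arXiv:2212.03776.

\bibitem{Goemans}
M.~X. Goemans. Combining approximation algorithms for the prize-collecting TSP. arXiv:0910.0553, 2009.

\bibitem{GW}
M.~X. Goemans and D.~P. Williamson. A general approximation technique for constrained forest problems. \emph{SIAM Journal on Computing} 24(2):296--317, 1995.

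\bibitem{GLS}
M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver. The ellipsoid method and its consequences in combinatorial optimization. \emph{Combinatorica} 1(2):169--197, 1981.

\bibitem{KKO}
A.~R. Karlin, N.~Klein, and S.~Oveis Gharan. A deterministic better-than-3/2 approximation algorithm for metric TSP. In \emph{Proceedings of IPCO}, 2023.

\bibitem{Li}
H.~Li. Approximating prize-collecting TSP below 1.556. arXiv:2609.24944, 2026.

\end{thebibliography}
\end{document}
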